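\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[A strong law for random permutations]{A strong law for the norms of polynomials in random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong convergence, virtual permutations, random regular graphs, almost sure convergence, maximal inequalities}
\subjclass[2020]{60B20, 60F15, 05C80, 46L54}

\begin{abstract}
We consider $r\ge2$ independent random permutations of $\{1,\dots,n\}$ with conjugation invariant laws, which grow with $n$ by insertion of the new point into their cycles. These are known as virtual permutations. We prove that they converge strongly, almost surely, to the regular representation of the free group if and only if the ranked cycle frequencies of each of them satisfy
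\[
\sum_k p_k=1,\qquad \sum_k kp_k<\infty .
\]
In particular, the theorems of Friedman and of Bordenave--Collins hold almost surely along the Chinese restaurant process. For a large class of laws with infinite mean we find the almost sure upper limit of the norm of every polynomial. The proof combines maximal inequalities on dyadic blocks with a deterministic comparison lemma.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a positive random variable. By Kolmogorov's strong law, the averages of independent copies of $K$ converge almost surely to a finite limit exactly when $\E K<\infty$. Feller's weak law, with a suitable centering, only requires $k\Prob(K\ge k)\to0$; see \cite{Dur}. We will show that Kolmogorov's condition also governs a strong law for operator norms of random permutations.

Fix $r\ge2$ and let $F$ be the free group on $s_1,\dots,s_r$. A \emph{polynomial} is a finite sum
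\[
P=\sum_{w\in F}a_w\otimes w,\qquad a_w\in M_D(\mathbb C).
\]
If $F$ acts on a set $X$, then $P$ acts on $\ell^2(X;\mathbb C^D)$, with norm denoted by $\|P\|_X$. A tuple $\sigma=(\sigma_1,\dots,\sigma_r)\in S_n^r$ defines an action on $[n]=\{1,\dots,n\}$. We write $P(\sigma)$ for the resulting operator, and $\|P(\sigma)\|_0$ for its norm on the functions with zero sum. A sequence $\sigma^{(n)}\in S_n^r$ \emph{converges strongly} if
\begin{equation}\label{e.strong}
\lim_{n\to\infty}\|P(\sigma^{(n)})\|_0=\|P\|_F\qquad\text{for every polynomial }P .
\end{equation}

For $A=\sum_i(s_i+s_i^{-1})$, the number $\|A(\sigma)\|_0$ is the largest absolute value of a nontrivial eigenvalue of a $2r$-regular multigraph, and $\|A\|_F=2\sqrt{2r-1}$ by Kesten's theorem \cite{Kes}. For independent uniform permutations, Friedman \cite{Fri} proved that $\|A(\sigma^{(n)})\|_0\to\|A\|_F$ in probability. Bordenave and Collins \cite{BC} proved the same for every polynomial; see \cite{vH} for the many applications. Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} gave quantitative bounds and treated the action on $k$-tuples, and Cassidy \cite{Cas} allowed $k$ to grow with $n$. Recent work treats free products of finite groups \cite{BJ} and tail probabilities of the norm \cite{Tail}.

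All of these theorems give convergence in probability. For Gaussian and Haar unitary matrices strong convergence is almost sure \cite{HT,CM}, but for permutations there is an obstruction. Two uniform permutations have a common fixed point with probability $(1+o(1))/n$. On this event $s_1+s_1^{-1}+s_2+s_2^{-1}$ has norm $4$ instead of $2\sqrt3$. So if the tuples are sampled independently for different $n$, then \eqref{e.strong} fails almost surely. The same is true of Friedman's theorem in degrees $4$, $6$ and $8$. A strong law can only hold if the tuples are coupled.

There is a canonical coupling. A \emph{virtual permutation} is a sequence $\pi^{(n)}\in S_n$ in which $\pi^{(n-1)}$ is obtained from $\pi^{(n)}$ by deleting $n$ from its cycle \cite{KOV}. The one with uniform marginals is the Chinese restaurant process: the point $n$ is inserted right after one of $1,\dots,n-1$ or becomes a fixed point, each option having probability $1/n$. Johnson and Pal \cite{JP} described the short cycles and the linear eigenvalue statistics of the resulting growing regular graph. These statistics do not control the extreme eigenvalues, and to our knowledge it was not known whether \eqref{e.strong} holds almost surely along this process.

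We answer this question for all conjugation invariant laws. A \emph{paintbox} is a sequence $p_1\ge p_2\ge\dots\ge0$ with $\sum_kp_k\le1$. Take disjoint circles of lengths $p_1,p_2,\dots$ and an interval of length $1-\sum_kp_k$, called the \emph{dust}. Drop independent uniform points $Y_1,Y_2,\dots$ on their union. If $Y_x$ lies on a circle, let $\pi^{(n)}(x)$ be the label of the next point clockwise among $Y_1,\dots,Y_n$. If $Y_x$ lies in the dust, let $\pi^{(n)}(x)=x$. By Kingman's theorem, every random virtual permutation with conjugation invariant marginals is a mixture of these \cite{Kin,KOV,Pit}. Let $K$ be the index of the circle containing $Y_1$, with $K=\infty$ on the dust.

Unless stated otherwise, $\sigma^{(n)}=(\sigma^{(n)}_1,\dots,\sigma^{(n)}_r)$ consists of independent virtual permutations with deterministic paintboxes $p^1,\dots,p^r$, and $K_1,\dots,K_r$ are the corresponding indices. Mixtures are covered by conditioning.

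\begin{theorem}\label{t.main}
If $\E K_i<\infty$ for every $i$, then almost surely $\sigma^{(n)}$ converges strongly. If $\E K_i=\infty$ for some $i$, then there is a polynomial $P$ such that almost surely
\[
\limsup_{n\to\infty}\|P(\sigma^{(n)})\|_0>\|P\|_F .
\]
\end{theorem}

The condition is specific to almost sure convergence: Feller's weaker condition suffices for convergence in probability (Section~\ref{s.epilogue}).

We can also describe how the strong law fails. For a paintbox $p$ put
\[
T_k=\Prob(K\ge k),\qquad m(p)=\sup\Big\{j\ge1:\ \sum_{k\ge1}T_k^{\,j-1}=\infty\Big\},
\]
where $j$ is an integer and $0^0=1$. Thus $m(p)=1$ exactly when $\E K<\infty$. Let $\mathcal H_m$ be the family of subgroups of $F$ generated by at most $m$ conjugates of powers of $s_1,\dots,s_r$, and put
\[
\|P\|_{(m)}=\sup_{H\in\mathcal H_m}\|P\|_{F/H}.
\]

\begin{theorem}\label{t.limsup}
Assume that $m=\max_im(p^i)$ is finite. Almost surely, the following hold for all polynomials $P$.
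\begin{enumerate}
\item[(i)] Every limit point of $\|P(\sigma^{(n)})\|_0$ lies between $\|P\|_F$ and $\|P\|_{(m)}$.
\item[(ii)] If $p^1_k\approx\dots\approx p^r_k$ uniformly in $k$, then
\[
\limsup_{n\to\infty}\|P(\sigma^{(n)})\|_0=\|P\|_{(m)} .
\]
\item[(iii)] If $p^i_k\approx k^{-1/\alpha}$ for all $i$, where $0<\alpha<1$, then $m=\lfloor 1/(1-\alpha)\rfloor$. If moreover $1/(1-\alpha)$ is not an integer, the upper limit in {\rm(ii)} is a limit.
\end{enumerate}
\end{theorem}

For the adjacency polynomial the answer is explicit. Let
\[
\rho_j=\begin{cases}2\sqrt{2r-1}&\text{if }2j-1\le\sqrt{2r-1},\\[2pt]
2j-1+\dfrac{2r-1}{2j-1}&\text{otherwise.}\end{cases}
\]
Recall also the Chinese restaurant process with parameters $0\le\alpha<1$ and $\theta>-\alpha$ \cite{Pit}. There the point $n+1$ joins a given cycle of length $\ell$, at a uniform position, with probability $(\ell-\alpha)/(n+\theta)$. With the remaining probability it becomes a fixed point. The case $\alpha=0$ gives the Ewens measures, and $(\alpha,\theta)=(0,1)$ gives the uniform measures.

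\begin{corollary}\label{c.graphs}
We have $\|A\|_{(m)}=\rho_{\min(m,r)}$. For $r$ independent Chinese restaurant processes with parameters $(\alpha,\theta)$, strong convergence holds almost surely if and only if $\alpha<1/2$. For every $\alpha$, almost surely
\[
\limsup_{n\to\infty}\|A(\sigma^{(n)})\|_0=\rho_{\min(\lfloor1/(1-\alpha)\rfloor,\,r)} .
\]
\end{corollary}

The numbers $\rho_j$ come from Friedman's tangles and from Puder's work \cite{Pud}. In the staircase theorem of \cite{CGTV} they mark the jumps of the large deviation exponent for uniform permutations. Here they occur as almost sure limits.

In the uniform case we also obtain a rate, and we can treat the action on tuples.

\begin{theorem}\label{t.uniform}
Let $\sigma^{(n)}$ consist of $r$ independent Chinese restaurant processes with uniform marginals. Fix $k\ge1$ and a polynomial $P$. Let $X_n$ be the norm of $P$ on the functions with zero sum on the $k$-tuples of distinct points of $[n]$. Then $X_n\to\|P\|_F$ almost surely, and for every $\epsilon>0$
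\begin{equation}\label{e.tail}
\Prob\Big(\sup_{n\ge N}X_n>\|P\|_F+\epsilon\Big)\ll_{P,k,\epsilon}\frac1N .
\end{equation}
There is $c>0$ such that almost surely $X_n\le\|P\|_F+n^{-c}$ for all large $n$. For $k=1$ one may take any $c<1/10$.
\end{theorem}

The common fixed point example shows that the order $1/N$ in \eqref{e.tail} cannot be improved for general $P$.

\subsection{Strategy}
The probability of an outlier at time $n$ is not summable, and for most paintboxes no bound on it is available to begin with. We use a concentration estimate to place $\sigma^{(n)}$ within Hamming distance $o(n)$ of a tuple that satisfies the conclusion of the Bordenave--Collins theorem. A deterministic comparison lemma then shows that, in a locally sparse graph, such a perturbation can only create outliers through subgraphs of bounded size. For these subgraphs we prove a maximal inequality, which reduces the question to a series over the lacunary times $n=2^a$. That series converges exactly under the moment condition.

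Passing to lacunary times by a maximal inequality is the classical route to strong laws. The comparison lemma adapts ideas from coarse geometry, namely operator norm localization \cite{CTWY} and the passage from unweighted to weighted hyperfiniteness \cite{BNSWW,Sak,Ele}. We prove the version that we need. Section~\ref{s.outline} gives the details of the plan, and Section~\ref{s.epilogue} discusses its limitations.

\subsection{Notations and convention}
We write $X\ll Y$ if $X\le CY$, and $X\approx Y$ if $X\ll Y\ll X$. Constants may depend on $r$, on the paintboxes, and on a fixed polynomial or graph. We put $|P|=\sum_w(1+|w|)\|a_w\|$, and $q\ge1$ is a bound for the lengths of the words in $P$. The Hamming distance on $S_n^r$ is
\[
d(\sigma,\tau)=\#\{(i,x):\sigma_i(x)\ne\tau_i(x)\}.
\]

A \emph{graph} is a directed multigraph with edges coloured by $1,\dots,r$, in which every vertex has at most one outgoing and at most one incoming edge of each colour. Walks, distances and connectedness ignore the directions. The set of vertices within distance $R$ of a set $S$ is $\mathcal N_R(S)$. The graph $G(\sigma)$ has an edge of colour $i$ from $x$ to $\sigma_i(x)$, and $G_n=G(\sigma^{(n)})$. We write $\Gamma\into G$ if there is an injection of vertices that preserves coloured edges. If $\Gamma$ is connected, such an embedding is determined by the image of any one vertex.

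For a finite connected graph $\Gamma$ we denote by $v$ the number of vertices and by $j$ the number of monochromatic cycles, loops included. These cycles are edge-disjoint, so deleting one edge from each leaves a connected graph. Hence the number of edges is $v-1+b+j$ for some $b\ge0$. We call $(b,j)$ the \emph{type} of $\Gamma$, and $b+j$ its \emph{rank}.

Finally, we put
\[
\psi(t)=\max_{1\le i\le r}\sum_kp^i_k\,e^{-tp^i_k}.
\]
This function is nonincreasing and at most $1$.

\section{Outline of the proofs of Theorems \ref{t.main} and \ref{t.limsup}}\label{s.outline}

Let $\Gamma$ be a finite connected graph. The words read along closed walks at a base vertex form a subgroup $H(\Gamma)$ of $F$, well defined up to conjugacy. By \cite{Sta}, the map $\pi_1(\Gamma)\to H(\Gamma)$ is an isomorphism, and $\Gamma$ embeds in the Schreier graph of $F/H(\Gamma)$. We record four facts.

\smallskip\noindent
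(F1) \emph{If $H$ is cyclic or trivial, then $\|P\|_{F/H}\le\|P\|_F$.} Indeed $H$ is amenable, so $\ell^2(F/H)$ is weakly contained in $\ell^2(F)$ \cite[Appendices F and G]{BHV}. In particular $\|P\|_{(1)}=\|P\|_F$.

\smallskip\noindent
(F2) \emph{If $\Gamma$ has type $(0,j)$, then $H(\Gamma)\in\mathcal H_j$.} Deleting one edge from each monochromatic cycle leaves a spanning tree, and the associated generators of $H(\Gamma)$ are conjugates of powers of the $s_i$.

\smallskip\noindent
(F3) \emph{If $H\in\mathcal H_m$ has rank $j$, then $j\le m$, and every large enough ball $\Gamma$ around the base point of $F/H$ has type $(0,j)$.} Take $\Gamma$ to contain the closed walks of the given generators of $H$. Then these walks generate $\pi_1(\Gamma)\cong H$. Each of them is homologous to a multiple of a monochromatic cycle. So the monochromatic cycles span the cycle space of $\Gamma$, which forces $b=0$.

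\smallskip\noindent
(F4) \emph{Let $f\in\ell^2(F/H;\mathbb C^D)$ be a finitely supported unit vector. Let $\Gamma$ be a finite subgraph of the Schreier graph of $F/H$ containing all walks of length at most $q$ from $\supp f$. If $\Gamma\into G(\sigma)$, then}
\[
\|P(\sigma)\|_0\ge\|Pf\|-|P|\sqrt{v/n}.
\]
To see this, move $f$ to $[n]$ by the embedding. This preserves $\|Pf\|$, and the projection of $f$ to the constants has norm at most $\sqrt{v/n}$.

\smallskip
The first lemma lets us use results on uniform permutations. It is proved in Appendix~\ref{a.close}.

\begin{lemma}\label{l.close}
Assume that no paintbox has dust. Let $\mathcal G_n\subset S_n^r$ contain at least half of all tuples for large $n$. Then $d(\sigma^{(n)},\mathcal G_n)=o(n)$ almost surely.
\end{lemma}

Call $\sigma\in S_n^r$ \emph{$(\eta,\delta)$-sparse} if every connected subgraph of $G(\sigma)$ with $1/\delta\le v\le\delta n$ has at most $(1+\eta)v$ edges. This property persists when $\delta$ is decreased. Put
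\[
\Lambda_L(\sigma)=\max\big\{\|P\|_{F/H(\Gamma)}:\ \Gamma\subset G(\sigma)\text{ connected},\ v\le L\big\}.
\]
The following comparison lemma is proved in Section~\ref{s.compare}.

\begin{lemma}\label{l.compare}
For every polynomial $P$ and $\epsilon>0$ there is $\eta\in(0,1)$ with the following property. For every $\delta\in(0,\eta]$ there are $\gamma>0$ and $L$, independent of $n$, such that
\[
\|P(\sigma)\|_0\le\max\big(\|P(\tau)\|_0,\ \Lambda_L(\sigma)\big)+\epsilon
\]
whenever $\sigma,\tau\in S_n^r$, $\sigma$ is $(\eta,\delta)$-sparse, and $d(\sigma,\tau)\le\gamma n$.
\end{lemma}

The next two lemmas are proved in Section~\ref{s.maximal}. The second is the maximal estimate that reduces the problem to lacunary times.

\begin{lemma}\label{l.sparse}
Assume that $m=\max_im(p^i)$ is finite. For every $\eta>0$ there is $\delta>0$ such that almost surely $\sigma^{(n)}$ is $(\eta,\delta)$-sparse for all large $n$.
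\end{lemma}

\begin{lemma}\label{l.maximal}
Assume that no paintbox has dust, and let $\Gamma$ have type $(b,j)$. For $N\ge2v$,
\[
\Prob\big(\Gamma\into G_n\text{ for some }N\le n\le2N\big)\ll N^{1-b}\,\psi(N/4)^j .
\]
\end{lemma}

The converse is proved in Section~\ref{s.recurrence}.

\begin{lemma}\label{l.recurrence}
Assume that no paintbox has dust. Let $\Gamma$ have type $(0,j)$ with $j\ge2$. Let $p$ be a paintbox without dust such that $p^i_k\approx p_k$ for every colour $i$ of a monochromatic cycle of $\Gamma$.
\begin{enumerate}
\item[(a)] If $\sum_kT_k^{\,j-1}=\infty$ for $p$, then almost surely $\Gamma\into G_n$ for infinitely many $n$.
\item[(b)] If $p_k$ is proportional to $k^{-1/\alpha}$ and $j(1-\alpha)<1$, then almost surely $\Gamma\into G_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\subsection{The lacunary series}
We now relate the bound of Lemma~\ref{l.maximal} to the moment condition. For a paintbox $p$ and an integer $a\ge0$, put
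\[
\mathcal K_a=\{k:2^{-a-1}<p_k\le2^{-a}\},\qquad M_a=\sum_{k\in\mathcal K_a}p_k .
\]

\begin{lemma}\label{l.series}
If $p$ has no dust and $j\ge2$, then
\[
\int_0^\infty\Big(\sum_kp_ke^{-tp_k}\Big)^jdt\ \le\ j\sum_kT_k^{\,j-1}\ \ll_j\ \sum_{a\ge0}2^aM_a^j .
\]
\end{lemma}

\begin{proof}
The integral equals the sum of $p_{k_1}\cdots p_{k_j}/(p_{k_1}+\dots+p_{k_j})$ over tuples of indices with positive frequencies. If $k$ is the smallest index in a tuple, the denominator is at least $p_k$. There are $j$ possible positions for $k$, and summing over the other indices gives the first inequality.

Let $R_a=\sum_{h\ge0}M_{a+h}$. We have $T_k\le R_a$ for $k\in\mathcal K_a$, and $|\mathcal K_a|\le2^{a+1}R_a$. Hence $\sum_kT_k^{\,j-1}\le2\sum_a2^aR_a^j$. By Minkowski's inequality,
\[
\Big(\sum_a2^aR_a^j\Big)^{1/j}\le\sum_{h\ge0}2^{-h/j}\Big(\sum_a2^aM_a^j\Big)^{1/j}.\qedhere
\]
\end{proof}

Suppose that $m=\max_im(p^i)$ is finite. Then no paintbox has dust, and $\int_0^\infty\psi^{m+1}<\infty$ by Lemma~\ref{l.series}. Since $\psi$ is nonincreasing,
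\begin{equation}\label{e.psi}
\psi(t)\ll t^{-1/(m+1)},\qquad \sum_{a\ge0}2^a\psi(2^{a-2})^{m+1}<\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{t.limsup}}
All the norms involved are at most $|P|$. By density it suffices to treat countably many polynomials, so we fix $P$ and $\epsilon>0$. Take $\eta$ from Lemma~\ref{l.compare}, then $\delta\le\eta$ from Lemma~\ref{l.sparse}, and then $\gamma$ and $L$.

Choose a finitely supported unit vector $f$ on $F$ with $\|Pf\|\ge\|P\|_F-\epsilon$. Choose $R$ so that $\mathcal N_q(\supp f)$ lies in the ball of radius $R$ in $F$. Let $\mathcal G_n$ be the set of $\tau\in S_n^r$ such that
\begin{itemize}
\item $\|P(\tau)\|_0\le\|P\|_F+\epsilon$, and
\item for at least $n/2$ points $x$, the map $w\mapsto w(\tau)x$ is injective on that ball.
\end{itemize}
A uniform tuple has the first property with probability tending to $1$, by the Bordenave--Collins theorem (\cite{BC}; see \cite[Theorem 3.9]{CGTV} for matrix coefficients). It has the second with probability tending to $1$, because a nontrivial word has $o(n)$ fixed points in expectation \cite{Nic}. By Lemma~\ref{l.close}, almost surely there are $\tau^{(n)}\in\mathcal G_n$ with $d(\sigma^{(n)},\tau^{(n)})=o(n)$.

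For all but $o(n)$ points $x$, the words of length at most $R$ act on $x$ in the same way under $\sigma^{(n)}$ and $\tau^{(n)}$. So the ball embeds in $G_n$ for large $n$, and (F4) gives
\[
\liminf_{n\to\infty}\|P(\sigma^{(n)})\|_0\ge\|P\|_F-\epsilon .
\]
By Lemmas~\ref{l.compare} and~\ref{l.sparse}, almost surely for large $n$,
\begin{equation}\label{e.upper}
\|P(\sigma^{(n)})\|_0\le\max\big(\|P\|_F+\epsilon,\ \Lambda_L(\sigma^{(n)})\big)+\epsilon .
\end{equation}

Call a connected graph \emph{admissible} if it has rank at most $1$, or type $(0,j)$ with $j\le m$. Any other graph has $b\ge2$, or $b=1$ and $j\ge1$, or $b=0$ and $j\ge m+1$. In these three cases the bound of Lemma~\ref{l.maximal} is at most a constant times
\[
N^{-1},\qquad\psi(N/4),\qquad N\psi(N/4)^{m+1},
\]
respectively. Each is summable along $N=2^a$ by \eqref{e.psi}. There are finitely many graphs with at most $L$ vertices. By the Borel--Cantelli lemma, almost surely for large $n$ every connected subgraph of $G_n$ with at most $L$ vertices is admissible. Then $\Lambda_L(\sigma^{(n)})\le\|P\|_{(m)}$ by (F1) and (F2). Inserting this in \eqref{e.upper} and letting $\epsilon\to0$ along a sequence proves (i).

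For (ii), fix $H\in\mathcal H_m$, of rank $j$. If $j\le1$, then $\|P\|_{F/H}\le\|P\|_F$, which is below all limit points by (i). If $j\ge2$, choose a finitely supported unit vector $f$ on $F/H$ with $\|Pf\|\ge\|P\|_{F/H}-\epsilon$. By (F3) there is a graph $\Gamma$ of type $(0,j)$ to which (F4) applies. Comparable paintboxes without dust have comparable tails, so $j\le m=m(p^1)$. Lemma~\ref{l.recurrence}(a) with $p=p^1$ now gives, almost surely,
\[
\limsup_{n\to\infty}\|P(\sigma^{(n)})\|_0\ge\|P\|_{F/H}-\epsilon .
\]
As $\mathcal H_m$ is countable, (ii) follows.

In (iii) we have $T_k\approx k^{1-1/\alpha}$. So $\sum_kT_k^{\,j-1}$ diverges exactly when $j\le1/(1-\alpha)$. If $1/(1-\alpha)$ is not an integer, every $j\le m$ satisfies $j(1-\alpha)<1$. We may then use Lemma~\ref{l.recurrence}(b), and the last display holds with $\liminf$ in place of $\limsup$. \qed

\subsection{Proof of Theorem~\ref{t.main}}
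If all the means are finite, then $m=1$, and the claim follows from Theorem~\ref{t.limsup}(i) and (F1).

Otherwise we relabel the generators so that $\E K_1=\infty$, and so that $p^1$ has dust if any paintbox does. Let
\[
u=s_2s_1s_2^{-1},\qquad P=s_1+s_1^{-1}+u+u^{-1}.
\]
The elements $s_1,u$ are free, so $\|P\|_F=2\sqrt3$. Suppose that $n\ge2$ and that $\sigma_1$ fixes both $y$ and $\sigma_2(y)$. Then $\sigma_2(y)$ is fixed by $s_1$ and $u$, and therefore $\|P(\sigma)\|_0=4$. It remains to find such a point $y$ for infinitely many $n$.

If there is no dust, apply Lemma~\ref{l.recurrence}(a) with $p=p^1$ to an edge of colour $2$ with a loop of colour $1$ at each end. This graph has type $(0,2)$, and $\sum_kT_k=\E K_1=\infty$.

If $p^1$ has dust of length $p_0>0$, condition on $\sigma_2^{(n)}$ and choose at least $n/3$ disjoint sets of the form $\{y,\sigma_2^{(n)}(y)\}$. The probability that none of them lies in the dust of colour $1$ is at most $(1-p_0^2)^{n/3}$, which is summable. \qed

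\subsection{Proof of Corollary~\ref{c.graphs}}
Let $\beta$ be the exponential growth rate of a subgroup $H$ with respect to word length in $F$. Grigorchuk's formula \cite{Gri} states that $\|A\|_{F/H}=\beta+(2r-1)/\beta$ if $\beta>\sqrt{2r-1}$, and $\|A\|_{F/H}=2\sqrt{2r-1}$ otherwise. This is nondecreasing in $\beta$.

Let $H$ have rank $j\ge1$. After conjugation, $H=H(\Gamma)$ for a finite graph with all degrees at least $2$. Since $\sum_x(\deg x-2)=2j-2$, all degrees are at most $2\min(j,r)$. Reduced words in $H$ are non-backtracking walks in $\Gamma$, so $\beta\le2\min(j,r)-1$; compare \cite{Pud}. Equality holds for $\langle s_1,\dots,s_j\rangle$ when $j\le r$. Hence $\|A\|_{(m)}=\rho_{\min(m,r)}$.

We use two facts about the $(\alpha,\theta)$ paintbox, which has no dust \cite[Chapter 3]{Pit}. For $\alpha>0$, the sequence $k^{1/\alpha}p_k$ almost surely has a finite positive limit, so $m=\lfloor1/(1-\alpha)\rfloor$. For $\alpha=0$, the frequency of the $k$th cycle in order of appearance has mean $\theta^{k-1}(1+\theta)^{-k}$. Ranking the frequencies can only decrease $\sum_kkp_k$, so this sum has mean at most $1+\theta$, and $m=1$. Now condition on the paintboxes and apply Theorems~\ref{t.main} and~\ref{t.limsup}. \qed

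\section{A small subgraph inequality for random permutations}\label{s.subgraph}

All our upper bounds for subgraphs come from the next estimate. An edge costs $O(1/n)$, except that the edge closing a monochromatic cycle costs $\psi(n/4)$.

\begin{lemma}\label{l.subgraph}
Assume that no paintbox has dust. Let $\Gamma$ be a connected graph of type $(b,j)$ whose vertex set $V$ is a subset of $[n]$ of size $v\le n/2$. Then
\[
\Prob(\Gamma\subset G_n)\le(4/n)^{v-1+b}\,\psi(n/4)^j .
\]
\end{lemma}

\begin{proof}
The colours are independent, so we consider a single one, with paintbox $p$ and permutation $\pi$. Its edges in $\Gamma$ form disjoint directed cycles and paths.

Let the cycles have lengths $\ell_1,\dots,\ell_h$. They are cycles of $\pi$ exactly when they occupy distinct circles in the prescribed cyclic orders and no other point falls on these circles. There are at least $n/2$ other points. So this event has probability at most
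\[
\prod_{c=1}^h\sum_k\frac{p_k^{\ell_c}}{(\ell_c-1)!}\,e^{-np_k/2}\le\prod_{c=1}^h(4/n)^{\ell_c-1}\psi(n/4).
\]
Here we used $x^{\ell-1}/(\ell-1)!\le e^x$ with $x=np_k/4$.

Next we impose the remaining edges one at a time, following each path from its start. When we reach the condition $\pi(x)=y$, we have $y\ne x$, and $y$ occurs in no earlier condition. For $z\notin V$, conjugation by the transposition $(y\ z)$ preserves the law of $\pi$ and the earlier conditions. Hence $y$ and all points outside $V$ are equally likely values of $\pi(x)$. The conditional probability of the edge is therefore at most $2/n$. Multiplying over all edges and colours proves the lemma.
\end{proof}

\section{Maximal estimates and sparsity for small subgraphs}\label{s.maximal}

For a finite set $J$ of labels, let $G_J$ be the graph built from the points with labels in $J$. After relabelling it has the law of $G_{|J|}$. If $J\subset J'$, then an edge of $G_{J'}$ with both ends in $J$ is also an edge of $G_J$, because removing points keeps empty arcs empty.

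\subsection{Proof of Lemma~\ref{l.maximal}}
Let $V$ be the vertex set of $\Gamma$. Suppose that $\iota\colon V\to[2N]$ embeds $\Gamma$ in $G_n$ for some $N\le n\le2N$. The set $J=[N]\cup\iota(V)$ is contained in $[n]$, so $\iota$ also embeds $\Gamma$ in $G_J$. This set depends on $\iota$ but not on $n$. We sum over $\iota$ and apply Lemma~\ref{l.subgraph}, using $|J|\ge N$. The probability in question is at most
\[
(2N)^v(4/N)^{v-1+b}\psi(N/4)^j\ll N^{1-b}\psi(N/4)^j .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{l.sparse}}
We first count the connected graphs of type $(b,j)$ with $v$ vertices labelled from $[n]$. Delete one edge from each monochromatic cycle, and choose a rooted spanning tree of what remains.

The tree is determined by listing, in breadth-first order, which of the $2r$ coloured directions lead from each vertex to its children. This gives at most $2^{2rv}$ trees, each with at most $n^v$ labellings. The other $b$ undeleted edges are determined by their sources and colours, in at most $2^{rv}$ ways, and by their targets, in at most $v^b$ ways. The $j$ deleted edges are determined by their sources and colours alone, since each returns to the start of a maximal monochromatic path. In total there are at most $2^{4rv}n^vv^b$ graphs.

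A graph has at most $rv$ edges, so there are at most $(rv+1)^2\le4^{rv}$ types. If it has more than $(1+\eta)v$ edges, then $b+j>\eta v$. By Lemma~\ref{l.subgraph}, for $v\le n/2$ the expected number of such subgraphs of $G_n$ with $v$ vertices is at most
\begin{equation}\label{e.dense}
n\Big(2^{8r}\max\big(v/n,\ \psi(n/4)\big)^{\eta}\Big)^v .
\end{equation}

Choose $\delta\le1/2$ with $2^{8r}\delta^\eta\le1/2$ and $1/\delta\ge8(m+1)/\eta$, and let $n$ be large. For $1/\delta\le v\le\sqrt n$, the bracket in \eqref{e.dense} is at most $n^{-\eta/(2m+2)}$ by \eqref{e.psi}. So \eqref{e.dense} is at most $n^{-3}$. For $\sqrt n<v\le\delta n$, the bracket is at most $1/2$. Hence $\sigma^{(n)}$ fails to be $(\eta,\delta)$-sparse with probability $O(n^{-2})$, and the Borel--Cantelli lemma applies. \qed

\section{Recurrence of small subgraphs}\label{s.recurrence}

Throughout this section $\Gamma$, $j$ and $p$ are as in Lemma~\ref{l.recurrence}, and $V$ is the vertex set of $\Gamma$. Each label carries $r$ points, one of each colour, and these $r$-tuples are independent and identically distributed.

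\subsection{An auxiliary estimate}
Call $a$ \emph{good} if $|\mathcal K_a|\ge j$ and $a$ exceeds a sufficiently large constant. In particular $1\notin\mathcal K_a$. For good $a$, put
\[
N=2^a,\qquad\mu_a=2^aM_a^j .
\]
Split $\mathcal K_a$ into $j$ groups of size at least $|\mathcal K_a|/(2j)$, and assign one group to each monochromatic cycle of $\Gamma$.

For each colour $i$, the vertices that are not on a cycle of colour $i$ split into maximal paths of colour $i$, single vertices included. Divide the first circle of colour $i$ into $v$ equal sectors, and assign a different sector to each of these paths.

For an injection $\iota$ of $V$ into the labels, let $E_\iota$ be the event that the following hold for every colour $i$.
\begin{itemize}
\item The points of each cycle of colour $i$ lie, in the prescribed cyclic order, on a single circle whose index belongs to the assigned group.
\item The first point of each path of colour $i$ lies in the first half of its sector. Every further point of the path lies within clockwise distance $1/N$ of its predecessor.
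\end{itemize}
As $N$ is large, each path stays in its sector. A cycle of length $\ell$ contributes a factor $\approx|\mathcal K_a|N^{-\ell}\approx M_aN^{1-\ell}$ to the probability. The first point of a path contributes a constant, and each path edge contributes $1/N$. Since $\Gamma$ has $v-1+j$ edges,
\begin{equation}\label{e.Eiota}
\Prob(E_\iota)\approx N^{1-v}M_a^j .
\end{equation}

On $E_\iota$, each edge of $\Gamma$ determines an open clockwise arc from its source to its target. We call these the \emph{arcs of $\iota$}. They contain no point of $\iota(V)$, and their total length is at most $C/N$. If no other label in a set $J\supset\iota(V)$ has a point in these arcs, then $\iota$ embeds $\Gamma$ in $G_J$.

Let $I\subset J$ be sets of labels with $|I|=N$ and $|J|\le2N$. Let $Z=Z(I,J)$ be the number of injections $\iota\colon V\to I$ such that $E_\iota$ holds and no label in $J$ has a point in the arcs of $\iota$.

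\begin{lemma}\label{l.second}
Uniformly over good $a$,
\[
\Prob(Z>0)\gg\min(1,\mu_a),\qquad\Prob(Z=0)\ll1/\mu_a .
\]
\end{lemma}

\begin{proof}
Given the points of $\iota(V)$, on $E_\iota$ the other labels avoid the arcs with probability at least $(1-C/N)^{2N}\gg1$. So $\E Z\approx\mu_a$ by \eqref{e.Eiota}.

Let $Z^x$ be the value of $Z$ after the points of the label $x$ are resampled. Suppose that $\iota$ is counted by $Z$ but not by $Z^x$. Then either $x\in\iota(V)$, or a new point of $x$ falls in an arc of $\iota$.

Every $\iota$ counted by $Z$ is an embedding in $G_J$, and a given label lies in the image of at most $v$ embeddings. The arcs of such an $\iota$ are gaps between consecutive points of $J$. Each of the $r$ new points falls in at most one gap, and an embedding that uses this gap contains the label at its start. Therefore $(Z-Z^x)_+\le(r+1)v$. Moreover,
\[
\sum_{x\in J}\E(Z-Z^x)_+\le v\,\E Z+2N\cdot\frac CN\,\E Z .
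\]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var Z\le\sum_{x\in J}\E(Z-Z^x)_+^2\ll\mu_a .
\]
The claims follow from $\Prob(Z>0)\ge(\E Z)^2/\E Z^2$ and from Chebyshev's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{l.recurrence}}
We start with (b). For large $a$ we have $|\mathcal K_a|\approx2^{a\alpha}$, so $a$ is good and $\mu_a\approx2^{a(1-j(1-\alpha))}$. Take $I=[N]$ and $J=[2N]$. If $Z>0$, then $\Gamma\into G_n$ for every $N\le n\le2N$. By Lemma~\ref{l.second} and the Borel--Cantelli lemma, this almost surely happens for all large $a$.

For (a), Lemma~\ref{l.series} gives $\sum_a\mu_a=\infty$. The indices with $|\mathcal K_a|<j$ contribute at most $\sum_a2^a(j2^{-a})^j$, which is finite because $j\ge2$. So the sum over good $a$ diverges. For good $a$ let $Z_a=Z(I,I)$, where $I=\{2^a+1,\dots,2^{a+1}\}$. These variables are independent. By Lemma~\ref{l.second} and the second Borel--Cantelli lemma, almost surely infinitely many of them are positive.

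We must still account for the earlier labels. Fix $a_0<a_1$, and let $a^*$ be the largest good $a\in[a_0,a_1]$ with $Z_a>0$, if there is one. On $\{a^*=a\}$, select by a fixed rule an injection $\iota$ counted by $Z_a$. This event and the arcs of $\iota$ depend only on the labels greater than $2^a$. The labels up to $2^a$ avoid these arcs with conditional probability at least $(1-C2^{-a})^{2^a}\ge c>0$. When they do, $\Gamma\into G_{2^{a+1}}$. Summing over $a$ and letting $a_1\to\infty$, we obtain
\[
\Prob(\Gamma\into G_n\text{ for some }n\ge2^{a_0})\ge c\qquad\text{for every }a_0 .
\]
So with probability at least $c$ we have $\Gamma\into G_n$ infinitely often. This event is invariant under finite permutations of the labels. By the Hewitt--Savage law it has probability $1$. \qed

\section{A comparison estimate for operator norms}\label{s.compare}

In this section we prove Lemma~\ref{l.compare}. The argument is deterministic, and all distances are measured in $G(\sigma)$. We choose $h$ large, and then $\eta\in(0,1)$ small, so that
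\begin{equation}\label{e.choice}
\zeta:=\frac{4r\log(4r)}h+12\eta e^h\qquad\text{satisfies}\qquad|P|\sqrt{(4r)^q\zeta}\le\frac\epsilon3 .
\end{equation}
Let $\delta\le\eta$, and let $\sigma$ be $(\eta,\delta)$-sparse. Put $\ell=\lceil1/\eta\rceil$ and $L=\max(1/\delta,2r\ell)$.

\subsection{Step 1: cutting small sets into bounded pieces}

\begin{lemma}\label{l.cut}
Every set $U\subset[n]$ with $|U|\le\delta n$ can be partitioned into connected pieces of size at most $L$, so that at most $3\eta|U|$ edges join different pieces.
\end{lemma}

\begin{proof}
We treat separately each component of the graph induced on $U$. A component with $v<1/\delta$ vertices is kept as one piece. In a larger component, fix a rooted spanning tree. By sparsity, at most $\eta v+1\le2\eta v$ edges lie outside the tree.

While the tree has more than $2r\ell$ vertices, take a deepest vertex whose subtree has at least $\ell$ vertices. This subtree has at most $1+2r(\ell-1)\le2r\ell$ vertices. Cut it off and make it a piece. What remains at the end is the last piece. This procedure cuts at most $v/\ell\le\eta v$ tree edges.
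\end{proof}

\subsection{Step 2: vectors with small support}

\begin{lemma}\label{l.local}
If $g\colon[n]\to\mathbb C^D$ satisfies $|\mathcal N_q(\supp g)|\le\delta n$, then
\[
\|P(\sigma)g\|\le\big(\Lambda_L(\sigma)+\epsilon/3\big)\|g\| .
\]
\end{lemma}

\begin{proof}
Assume that $\|g\|=1$. Put $U=\mathcal N_q(\supp g)$ and
\[
\omega(x)=\sum_y|g(y)|^2(4r)^{-\dist(x,y)} .
\]
A sphere of radius $R$ has at most $(2r)^R$ vertices, so $\sum_x\omega(x)\le2$. On $U$ the function $\omega$ is positive, and $\log\omega$ changes by at most $\log(4r)$ along an edge. Give an edge $xy$ the weight $\omega(x)+\omega(y)$. The total weight of all edges is at most $4r$.

For $t\in[0,1]$, split $U$ into levels according to the value of $\lfloor t+h^{-1}\log\omega(x)\rfloor$. If $t$ is uniform, an edge inside $U$ joins two different levels with probability at most $\log(4r)/h$. So we can fix $t$ for which such edges have total weight at most $4r\log(4r)/h$.

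Apply Lemma~\ref{l.cut} to each level $U'$. On $U'$ the values of $\omega$ differ by a factor of at most $e^h$. So each edge inside $U'$ has weight at most $2e^h\omega(U')/|U'|$, and the edges between pieces of $U'$ have total weight at most $6\eta e^h\omega(U')$.

We have partitioned $U$ into connected pieces of size at most $L$. Let $W$ be the set of endpoints of edges that join two different pieces. Adding the above bounds gives $\omega(W)\le\zeta$. Write $g=g_0+g_1$, where $g_0$ is the restriction of $g$ to $\mathcal N_q(W)$. By the definition of $\omega$,
\[
\|g_0\|^2\le(4r)^q\omega(W).
\]
Hence $\|P(\sigma)g_0\|\le\epsilon/3$ by \eqref{e.choice}.

A walk of length at most $q$ from $\supp g_1$ stays in $U$ and avoids $W$. It therefore stays in a single piece. Let $\Gamma$ be the graph induced on a piece. Then $P(\sigma)(g_11_\Gamma)$ is supported on $\Gamma$, and computing it uses only edges of $\Gamma$. Since $\Gamma$ embeds in the Schreier graph of $F/H(\Gamma)$,
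\[
\|P(\sigma)(g_11_\Gamma)\|\le\|P\|_{F/H(\Gamma)}\|g_11_\Gamma\| .
\]
The pieces are disjoint, so $\|P(\sigma)g_1\|\le\Lambda_L(\sigma)$.
\end{proof}

\subsection{Step 3: proof of Lemma~\ref{l.compare}}
We use a quadratic partition of unity, as in the IMS localization formula. Choose an integer $R\ge1$ with $4|P|/R\le\epsilon/3$. Then choose $\gamma>0$ so small that $\gamma':=2\gamma(2r+1)^{2q+R}$ satisfies
\[
\gamma'\le\delta,\qquad|P|\sqrt{\gamma'}\le\epsilon/3 .
\]
Let $0<d(\sigma,\tau)\le\gamma n$. Let $B$ be the set of points at which some $\sigma_i$ differs from $\tau_i$, or some $\sigma_i^{-1}$ differs from $\tau_i^{-1}$. Then $|B|\le2\gamma n$, and so $|\mathcal N_{2q+R}(B)|\le\gamma'n$. Define
\[
\vartheta(x)=\frac\pi2\min\Big(1,\frac{(\dist(x,B)-q)_+}R\Big),\qquad\phi=\cos\vartheta,\qquad\chi=\sin\vartheta .
\]
Both $\phi$ and $\chi$ change by at most $2/R$ along an edge. So their commutators with $P(\sigma)$ have norm at most $2|P|/R$. Let $f$ be a unit vector with zero sum. Since $\phi^2+\chi^2=1$,
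\begin{equation}\label{e.ims}
\|P(\sigma)f\|\le\Big(\|P(\sigma)(\phi f)\|^2+\|P(\sigma)(\chi f)\|^2\Big)^{1/2}+\frac\epsilon3 .
\end{equation}

The vector $\phi f$ is supported on $\mathcal N_{q+R}(B)$. By Lemma~\ref{l.local},
\[
\|P(\sigma)(\phi f)\|\le\Lambda_L(\sigma)\|\phi f\|+\epsilon/3 .
\]
The vector $\chi f$ vanishes on $\mathcal N_q(B)$, so $P(\sigma)(\chi f)=P(\tau)(\chi f)$. Since $f$ has zero sum, $\chi f$ and $(\chi-1)f$ have the same projection to the constants. The latter vector has norm at most $1$ and is supported on at most $\gamma'n$ points. So this projection has norm at most $\sqrt{\gamma'}$, and
\[
\|P(\sigma)(\chi f)\|\le\|P(\tau)\|_0\|\chi f\|+\epsilon/3 .
\]
We insert both bounds in \eqref{e.ims} and use $\|\phi f\|^2+\|\chi f\|^2=1$. This proves Lemma~\ref{l.compare}. \qed

\section{Maximal estimates for uniform permutations}\label{s.uniform}

We now prove Theorem~\ref{t.uniform}. In the uniform case the norm itself satisfies a maximal inequality of L\'evy--Ottaviani type.

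\begin{lemma}\label{l.ottaviani}
For $2k\le N\le N'$ and $t\ge0$,
\[
\Prob\Big(\max_{N\le n\le N'}X_n>t+3|P|\sqrt{k(N'-N)/N}\Big)\le2\,\Prob(X_{N'}>t).
\]
\end{lemma}

\begin{proof}
Put $\Delta=k(N'-N)/N$. Fix $N\le n\le N'$ and condition on $\sigma^{(n)}$, which determines the past. We extend functions on $k$-tuples in $[n]$ by zero to $k$-tuples in $[N']$. This preserves norms and sums.

Let $u$ be a generator or the inverse of one. Let $u_n$ and $u_{N'}$ be its actions on tuples at the two times. When the label $y$ is inserted, the image of a given $k$-tuple under $u$ changes with probability $k/y$, independently of the past. Once it has changed, it contains a label greater than $n$ at all later times. So for every function $\xi$ on $k$-tuples in $[n]$ that is determined by $\sigma^{(n)}$,
\[
\E\big[\|u_{N'}\xi-u_n\xi\|^2\,\big|\,\sigma^{(n)}\big]=2\Big(1-\prod_{y=n+1}^{N'}\Big(1-\frac ky\Big)\Big)\|\xi\|^2\le2\Delta\|\xi\|^2 .
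\]
For a word $w=u^l\cdots u^1$ with letters $u^1,\dots,u^l$, we have
\[
w_{N'}\xi-w_n\xi=\sum_{c=1}^lu^l_{N'}\cdots u^{c+1}_{N'}\,(u^c_{N'}-u^c_n)\,u^{c-1}_n\cdots u^1_n\xi .
\]
The vectors $u^{c-1}_n\cdots u^1_n\xi$ are again determined by $\sigma^{(n)}$. Writing $P_n$ for the action of $P$ at time $n$, we obtain
\[
\E\big[\|P_{N'}\xi-P_n\xi\|\,\big|\,\sigma^{(n)}\big]\le|P|\sqrt{2\Delta}\,\|\xi\| .
\]
Take for $\xi$ a unit vector with zero sum at which $X_n$ is attained. By Markov's inequality, $X_{N'}\ge X_n-3|P|\sqrt\Delta$ with conditional probability at least $1/2$. We apply this on the event that $n$ is the first time in $[N,N']$ with $X_n>t+3|P|\sqrt\Delta$, and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.uniform}]
We use the following estimate at a single time, from \cite[Theorem 3.9 and Section 3.4]{CGTV}. There is $\kappa=\kappa(k)$ such that
\begin{equation}\label{e.cgtv}
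\Prob(X_n>\|P\|_F+\epsilon)\ll_{P,k}\ \epsilon^{-\kappa}n^{-1}\qquad(0<\epsilon<1,\ n\ge2k).
\end{equation}
For $k=1$ any $\kappa>8$ is allowed. The results there are stated for self-adjoint polynomials and stable representations. The action on $k$-tuples is stable, and the general case follows by passing to $P^*P$.

Cover the integers in $[N,2N]$ by $O(\epsilon^{-2})$ intervals $[N_1,N_2]$ with $3|P|\sqrt{k(N_2-N_1)/N_1}\le\epsilon/2$. Lemma~\ref{l.ottaviani} and \eqref{e.cgtv} give
\[
\Prob\Big(\max_{N\le n\le2N}X_n>\|P\|_F+\epsilon\Big)\ll\epsilon^{-\kappa-2}N^{-1}.
\]
Summing over dyadic blocks proves \eqref{e.tail}. Now take $\epsilon=(2N)^{-c}$ with $c<1/(\kappa+2)$. The bound is summable along $N=2^a$, which gives the almost sure rate.

Finally, the functions that depend only on the first entry of a tuple form an invariant subspace. So $X_n\ge\|P(\sigma^{(n)})\|_0$, and the right side tends to $\|P\|_F$ almost surely by Corollary~\ref{c.graphs}.
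\end{proof}

\section{Epilogue}\label{s.epilogue}

The strong and weak laws have different thresholds. Suppose that $k\Prob(K_i\ge k)\to0$ for every $i$. Then $m\le2$. For each paintbox and every $k$,
\[
\sum_lp_le^{-tp_l}\le k/t+T_{k+1}.
\]
Taking $k=\lfloor c\sqrt t\rfloor$ with $c$ arbitrarily small shows that $t\psi(t)^2\to0$. By Lemma~\ref{l.maximal}, a fixed graph of rank at least $2$ embeds in $G_n$ with probability tending to $0$. So \eqref{e.upper}, (F1) and Theorem~\ref{t.limsup}(i) give $\|P(\sigma^{(n)})\|_0\to\|P\|_F$ in probability for every $P$. If $p_k$ is proportional to $1/(k^2\log(k+1))$, strong convergence therefore holds in probability and fails almost surely.

Theorem~\ref{t.main} covers all paintboxes, but our description of the limit points is less complete. We have not found the upper limit when $m=\infty$, or when $m\ge2$ and the paintboxes are not comparable. Nor have we found the lower limit when $1/(1-\alpha)$ is an integer greater than $1$. We do not expect the exponent $1/10$ in Theorem~\ref{t.uniform} to be sharp.

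\appendix
\section{Proof of the Hamming distance estimate}\label{a.close}

We prove Lemma~\ref{l.close}. Let $\tau$ be uniform on $S_n^r$. Maurey's inequality \cite{Mau}, in the form given by Azuma's inequality, states that a function $\Phi$ which is $1$-Lipschitz for $d$ satisfies
\[
\Prob(|\Phi(\tau)-\E\Phi(\tau)|\ge t)\le2e^{-t^2/(8rn)} .
\]
Indeed, revealing the $rn$ values of $\tau$ one at a time gives a martingale with increments at most $2$. Take $\Phi=d(\cdot,\mathcal G_n)$. It vanishes with probability at least $1/2$, so its mean is $O(\sqrt n)$. Thus for fixed $\gamma>0$, the probability that $d(\tau,\mathcal G_n)>\gamma n$ is exponentially small in $n$.

We next couple $\sigma^{(n)}$ with $\tau$, for a single $n$ and independently in each colour. For a partition $\lambda$ of $n$ with $\ell(\lambda)$ parts, let $c_\lambda$ be the permutation of cycle type $\lambda$ whose cycles are consecutive increasing runs. It maps $x$ to $x+1$ except at $\ell(\lambda)$ points. Let $\lambda$ be distributed as the cycle type of $\sigma_i^{(n)}$, and $\lambda'$ as the cycle type of a uniform permutation. Let $g\in S_n$ be uniform and independent of them. Then $gc_\lambda g^{-1}$ has the law of $\sigma_i^{(n)}$, and $gc_{\lambda'}g^{-1}$ is uniform. These two permutations differ at no more than $\ell(\lambda)+\ell(\lambda')$ points.

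We have $\E2^{\ell(\lambda')}=n+1$, so $\Prob(\ell(\lambda')>\gamma n)\le(n+1)2^{-\gamma n}$. As there is no dust, we can choose $k$ with $\Prob(K_i>k)<\gamma/2$. The number of cycles of $\sigma_i^{(n)}$ is at most $k$ plus the number of its points outside the first $k$ circles. By Hoeffding's inequality, $\Prob(\ell(\lambda)>\gamma n)$ is exponentially small as well.

Altogether, $\Prob\big(d(\sigma^{(n)},\mathcal G_n)>(2r+1)\gamma n\big)$ is exponentially small for every $\gamma>0$. The Borel--Cantelli lemma completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BJ} M. Barbieri and U. Jezernik, \emph{Strong convergence of random representations of free products of finite groups}, arXiv:2602.11905.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BC} C. Bordenave and B. Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. 190 (2019), 811--875.

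\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BNSWW} J. Brodzki, G. Niblo, J. \v{S}pakula, R. Willett and N. Wright, \emph{Uniform local amenability}, arXiv:1203.6169.

\bibitem{Cas} E. Cassidy, \emph{Random permutations acting on $k$-tuples have near-optimal spectral gap for $k=\mathrm{poly}(n)$}, arXiv:2412.13941.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem{CTWY} X. Chen, R. Tessera, X. Wang and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. 218 (2008), 1496--1511.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{Dur} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

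\bibitem{Ele} G. Elek, \emph{Uniform local amenability implies Property A}, arXiv:1912.00806.

\bibitem{Fri} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008), no. 910.

\bibitem{Gri} R. I. Grigorchuk, \emph{Symmetrical random walks on discrete groups}, in Multicomponent Random Systems, Dekker, 1980, 285--325.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. 162 (2005), 711--775.

\bibitem{vH} R. van Handel, \emph{The strong convergence phenomenon}, arXiv:2507.00346.

\bibitem{JP} T. Johnson and S. Pal, \emph{Cycles and eigenvalues of sequentially growing random regular graphs}, Ann. Probab. 42 (2014), 1396--1437.

\bibitem{KOV} S. Kerov, G. Olshanski and A. Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. 158 (2004), 551--642.

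\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem{Kin} J. F. C. Kingman, \emph{The representation of partition structures}, J. London Math. Soc. 18 (1978), 374--380.

\bibitem{Mau} B. Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A--B 288 (1979), A679--A681.

\bibitem{Nic} A. Nica, \emph{Asymptotically free families of random unitaries in symmetric groups}, Pacific J. Math. 157 (1993), 295--310.

\bibitem{Pit} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{Pud} D. Puder, \emph{Expansion of random graphs: new proofs, new results}, Invent. Math. 201 (2015), 845--908.

\bibitem{Sak} H. Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, arXiv:1203.5496.

\bibitem{Sta} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

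\bibitem{Tail} \emph{The tail probability of the norm of polynomials in random permutations}, preprint, arXiv:2612.40313.

\end{thebibliography}

\end{document}
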